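\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\Dt}{\partial_t}
\newcommand{\eb}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\rank}{rank}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{problem}[proposition]{Problem}
\numberwithin{equation}{section}

\title[One determining functional]
{One determining functional for dissipative PDEs: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

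\begin{document}

\begin{abstract}
Kalantarov, Kostianko and Zelik proved that a semilinear parabolic equation with finitely many equilibria has a prevalent set of asymptotically determining functionals, and that such a functional can be taken polynomial. Their proof rests on the infinite-dimensional Takens theorem. We give a short direct proof which uses no delay embedding, no H\"older estimates for projections and no information on periodic orbits. Polynomials of degree at most $4d+1$ suffice, where $d$ is the box-counting dimension of the attractor. Examples show that linear growth of the degree is unavoidable and that prevalence, which holds among Lipschitz functionals, may fail in the uniform topology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s0}
A dissipative PDE has infinitely many degrees of freedom, yet the long-time behaviour of its solutions can often be read off from finitely many measurements. Foias and Prodi \cite{FP67} and Ladyzhenskaya \cite{Lad72} showed this for the Fourier modes of the 2D Navier--Stokes system, and their work grew into the theory of {\it determining functionals}, see the survey \cite{Chu}. Most of this theory gives upper bounds for the number of linear functionals of a prescribed type, and the bounds usually grow with the complexity of the dynamics.

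Kalantarov, Kostianko and Zelik \cite{KKZ} showed that the picture changes when nonlinear functionals are allowed. They considered the equation
\begin{equation}\label{0.eq}
\Dt u+Au-f(u)=g
\end{equation}
in a Hilbert space $H$, with a positive self-adjoint operator $A$ and a bounded Lipschitz nonlinearity $f$, and proved that one functional is enough if there are finitely many equilibria. Our aim is to give an elementary proof of their theorem, in the following form. The terminology is recalled in Section \ref{s1}.

\begin{theorem}\label{Th.main}
Let $A$, $f$ and $g$ satisfy the assumptions of Section \ref{s2}, and let the set $\cR$ of equilibria of \eqref{0.eq} be finite or countable. Then the global attractor $\cA$ has finite box-counting dimension $d$, and the following hold.

1) The asymptotically determining functionals form a prevalent subset of the space $\Lip(H)$ of Lipschitz maps $F:H\to\R$.

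2) For every integer $k>2d$ there is a bounded linear map $\pi:H\to\R^k$ such that $F(u)=p(\pi u)$ is asymptotically determining for Lebesgue almost every polynomial $p:\R^k\to\R$ of degree at most $2k-1$.
\end{theorem}

This contains \cite[Theorem 1.1]{KKZ}. That statement speaks of a prevalent set of continuous maps, and the ambient space is specified in \cite[Theorem 4.3]{KKZ} as the space of Lipschitz maps. Some such specification is necessary: for the uniform topology the assertion is false (Example \ref{Ex.cont}), although genericity in the sense of Baire survives (Remark \ref{Rem.Baire}). The degree given in \cite{KKZ} is $2k$ with $k\ge(2+d)d+1$, or with $k\ge2d+1$ if the thickness exponent of $\cA$ vanishes.

The proof in \cite{KKZ}, which is also followed in the survey \cite{Z23}, applies Robinson's infinite-dimensional version \cite{R05,R11} of the Takens theorem \cite{Tak} to a map $S(\tau)$ of the solution semigroup. Besides the finite dimension of $\cA$, this route needs three substantial results:
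\begin{itemize}
\item a projection theorem with H\"older continuous inverse, together with a bound for the thickness exponent \cite{HK,R11};
\item a H\"older version of the delay embedding theorem of Sauer, Yorke and Casdagli \cite{SYC}, with its case analysis of periodic points \cite{R11};
\item a positive lower bound for the periods of the periodic orbits of \eqref{0.eq}, see \cite{R11}.
\end{itemize}

None of them is needed here, because we do not discretize time. To a pair $x,y\in\cA$ we attach the linear operator
$$
T_{x,y}:\ F\mapsto F(S(\cdot)x)-F(S(\cdot)y)\in C[0,1],
$$
and we look for $F$ outside the kernels of all $T_{x,y}$ with $x\ne y$. These operators form a set of dimension at most $2d$. Unless $x$ and $y$ are both equilibria, $T_{x,y}$ has rank greater than $2d$, since a nonconstant arc contains infinitely many points. Finally, if a family of operators has dimension smaller than their ranks, then their kernels fill a negligible set. The resulting proof occupies Section \ref{s3}. From the literature it takes only the well-posedness of \eqref{0.eq}, the existence of the attractor and the basic properties of prevalence.

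The ingredients have classical origins. Comparing a rank with a dimension, and obtaining the rank by polynomial interpolation, is the method of \cite{SYC}; Lemma \ref{Lem.ker} is a coordinate-free form of that comparison. That equilibria are the only obstruction in continuous time is the content of the Bebutov--Kakutani theorem \cite{Kak}, see also \cite{GJT}. It provides a continuous observable for a compact flow, but gives neither prevalence nor polynomials. Generic observability of smooth finite-dimensional systems goes back to Aeyels \cite{Ae} and Takens \cite{Tak}. The dimension estimate of Section \ref{s2} is Ladyzhenskaya's argument \cite{Lad82}. Our contribution is to apply the comparison directly to the operators $T_{x,y}$.

The paper is organized as follows. Section \ref{s1} contains the definitions and reduces the problem to the attractor. In Section \ref{s2} we state the assumptions on \eqref{0.eq} and check that $d<\infty$. Theorem \ref{Th.main} is proved in Section \ref{s3}. Sections \ref{s4} and \ref{s5}, which are not used in the proof, discuss how sharp it is.

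\section{Preliminaries}\label{s1}
Let $S(t)$, $t\ge0$, be a semigroup of continuous maps of a Banach space $H$ whose trajectories $u(t)=S(t)u_0$ are continuous in time. We assume that it has a {\it global attractor}, that is, a compact set $\cA\subset H$ such that $S(t)\cA=\cA$ for all $t\ge0$ and $\operatorname{dist}(S(t)u_0,\cA)\to0$ as $t\to\infty$, uniformly for $u_0$ in bounded sets. The set of equilibria, i.e., of common fixed points of the maps $S(t)$, is denoted by $\cR$.

\begin{definition}\label{Def.det}
A continuous functional $F:H\to\R$ is {\it asymptotically determining} if any two trajectories with $F(u(t))-F(v(t))\to0$ as $t\to\infty$ satisfy $\|u(t)-v(t)\|_H\to0$. It is {\it distinguishing} if for any distinct $x,y\in\cA$ there is $t\in[0,1]$ with $F(S(t)x)\ne F(S(t)y)$.
\end{definition}

The following observation is a variant of \cite[Proposition 2.3]{KKZ}.

\begin{proposition}\label{Prop.det}
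Every distinguishing functional is asymptotically determining.
\end{proposition}
\begin{proof}
Suppose that $F(u(t))-F(v(t))\to0$, but $\|u(t_n)-v(t_n)\|_H\ge\eb>0$ for some $t_n\to\infty$. Since $\cA$ is compact and attracting, along a subsequence $u(t_n)\to x$ and $v(t_n)\to y$ with distinct $x,y\in\cA$. For every $t\ge0$,
$$
F(S(t)x)-F(S(t)y)=\lim_{n\to\infty}\big(F(u(t_n+t))-F(v(t_n+t))\big)=0,
$$
so $F$ is not distinguishing.
\end{proof}

We next recall the two notions of size that appear in Theorem \ref{Th.main}. The (upper) {\it box-counting dimension} of a totally bounded metric space $X$ is
$$
\dim_BX=\limsup_{\eb\to0}\frac{\log N_\eb(X)}{\log(1/\eb)},
$$
where $N_\eb(X)$ is the least number of sets of diameter at most $\eb$ which cover $X$. Directly from the definition, it does not increase under passing to subsets or Lipschitz images, $\dim_B(X\times X)\le2\dim_BX$, and a subset of $\R^k$ of dimension less than $k$ has Lebesgue measure zero.

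\begin{definition}[\cite{HSY}]\label{Def.prev}
A Borel subset $Z$ of a Banach space $V$ is {\it shy} if some compactly supported Borel probability measure on $V$ vanishes on all translates of $Z$. Subsets of shy sets are also called shy. A set is {\it prevalent} if its complement is shy.
\end{definition}

In particular, a Borel set $Z$ is shy if there is a finite-dimensional subspace $E\subset V$ such that $\{G\in E:\ F+G\in Z\}$ is Lebesgue null in $E$ for every $F\in V$: take the uniform measure on the unit ball of $E$. Thus every proper closed subspace is shy. We also use that prevalent sets are dense, that countable unions of shy sets are shy, and that in finite dimensions shy means Lebesgue null, see \cite[Facts $2'$, $3''$ and 6]{HSY}.

The norm in $\Lip(H)$ is the sum of $|F(0)|$ and the Lipschitz constant of $F$.

\section{The dimension of the attractor: a classical estimate}\label{s2}
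We work under the assumptions of \cite[Section 3]{KKZ}. Let $H$ be a real Hilbert space and let $A$ be an unbounded positive self-adjoint operator in $H$ with compact inverse and eigenvalues $\lambda_1\le\lambda_2\le\cdots$. We write $H^s=D(A^{s/2})$, denote by $P_N$ the orthogonal projector onto the first $N$ eigenvectors, and put $Q_N=1-P_N$. For some $\alpha\in[0,1)$, we assume that $g\in H^{-\alpha}$ and that $f:H^\alpha\to H^{-\alpha}$ satisfies
\begin{equation}\label{2.f}
\|f(u)\|_{H^{-\alpha}}\le C,\qquad
\|f(u)-f(v)\|_{H^{-\alpha}}\le L\|u-v\|_{H^\alpha}
\end{equation}
for all $u,v\in H^\alpha$. By the standard theory, for every $u_0\in H$ equation \eqref{0.eq} has a unique solution with $u(0)=u_0$ such that $u\in C([0,T],H)\cap L^2(0,T;H^1)$ and $\Dt u\in L^2(0,T;H^{-1})$ for all $T>0$, and the solution semigroup $S(t)$ has a global attractor $\cA$, see \cite{BV92,T97}. We need two more facts. They are well known too, and we include the proof for completeness.

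\begin{proposition}\label{Prop.dim}
There is $K>0$ such that
\begin{equation}\label{2.lip}
\|S(t)x-S(t)y\|_H\le e^{Kt}\|x-y\|_H,\qquad x,y\in H,\ \ t\ge0.
\end{equation}
Moreover, $d:=\dim_B\cA<\infty$.
\end{proposition}
\begin{proof}
The difference $w(t)=S(t)x-S(t)y$ solves $\Dt w+Aw=h$, where $\|h\|_{H^{-\alpha}}\le L\|w\|_{H^\alpha}$. Choose $K$ with $(L+1)\lambda^\alpha\le\lambda+K$ for all $\lambda>0$. Testing the equation with $w$ gives $\frac12\frac d{dt}\|w\|_H^2+\|w\|_{H^\alpha}^2\le K\|w\|_H^2$. Hence
\begin{equation}\label{2.en}
\|w(t)\|_H^2+2\int_0^t\|w(s)\|_{H^\alpha}^2\,ds\le e^{2Kt}\|w(0)\|_H^2,
\end{equation}
which proves \eqref{2.lip}. Now test with $q=Q_Nw$ and put $\lambda=\lambda_{N+1}$. Since $\|q\|_{H^\alpha}^2\le\lambda^{\alpha-1}\|q\|_{H^1}^2$, Young's inequality gives
$$
\frac d{dt}\|q\|_H^2+\|q\|_{H^1}^2\le L^2\lambda^{\alpha-1}\|w\|_{H^\alpha}^2.
$$
Using $\|q\|_{H^1}^2\ge\lambda\|q\|_H^2$ and \eqref{2.en}, and fixing $N$ large, we obtain
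\begin{equation}\label{2.sq}
\|Q_Nw(1)\|_H^2\le\big(e^{-\lambda}+L^2e^{2K}\lambda^{\alpha-1}\big)\|w(0)\|_H^2\le\tfrac1{16}\|w(0)\|_H^2.
\end{equation}

Cover a ball of radius $e^K$ in $P_NH$ by finitely many, say $M$, sets of diameter at most $1/4$. Let $B\subset\cA$ have diameter at most $r$. By \eqref{2.lip} and \eqref{2.sq}, $P_NS(1)B$ lies in a ball of radius $e^Kr$ and $Q_NS(1)B$ has diameter at most $r/4$. So $S(1)B$ is a union of $M$ sets of diameter at most $r/2$. Since $S(1)\cA=\cA$, induction shows that $\cA$ is a union of $M^j$ sets of diameter at most $2^{-j}\operatorname{diam}\cA$ for every $j$. Thus $d\le\log_2M$.
\end{proof}

\section{Kernels of linear operators and determining functionals}\label{s3}
In this section we prove Theorem \ref{Th.main}. We begin with a lemma which involves no dynamics. As usual, $\cL(V,W)$ is the space of bounded linear operators with the operator norm.

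\begin{lemma}\label{Lem.ker}
Let $V$ and $W$ be Banach spaces, let $k\in\mathbb N$, and let $\cT\subset\cL(V,W)$ be a compact set with $\dim_B\cT<k$. Then the union of the kernels of all $T\in\cT$ with $\rank T\ge k$ is shy in $V$.
\end{lemma}
\begin{proof}
Let $T_0\in\cT$ have rank at least $k$, and choose a $k$-dimensional subspace $E\subset V$ on which $T_0$ is injective. Then there are $c>0$ and a compact neighbourhood $\cU$ of $T_0$ in $\cT$ such that
$$
\|TG\|\ge c\|G\|,\qquad T\in\cU,\ \ G\in E.
$$
Since $\cT$ is a separable metric space, countably many such neighbourhoods cover all of its operators of rank at least $k$. So it suffices to show that $Z=\bigcup_{T\in\cU}\ker T$ is shy. This set is closed, because $\cU$ is compact.

Fix $F\in V$ and $R>0$. Let $G,G'\in E$ have norm at most $R$, and let $T(F+G)=T'(F+G')=0$ for some $T,T'\in\cU$. Then
$$
c\|G-G'\|\le\|T(G-G')\|=\|(T'-T)(F+G')\|\le(\|F\|+R)\|T-T'\|.
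$$
In other words, $G$ is a Lipschitz function of $T$. The set
$$
\{G\in E:\ \|G\|\le R,\ F+G\in Z\}
$$
is therefore a Lipschitz image of a subset of $\cU$. Its dimension is less than $k=\dim E$, so it is Lebesgue null in $E$. As $R$ and $F$ are arbitrary, $Z$ is shy.
\end{proof}

We now return to equation \eqref{0.eq} and treat Lipschitz and polynomial functionals at once.

\begin{theorem}\label{Th.V}
Let $\cR$ be at most countable, let $k>2d$ be an integer, and let $V$ be a Banach space of continuous functionals on $H$ such that

a) $|F(x)-F(y)|\le C_V\|F\|_V\|x-y\|_H$ for all $F\in V$ and $x,y\in\cA$;

b) every real function on a set of at most $2k$ points of $\cA$ is the restriction of an element of $V$.

\noindent Then the distinguishing functionals are prevalent in $V$.
\end{theorem}
\begin{proof}
For $x,y\in\cA$ define $T_{x,y}:V\to C[0,1]$ by
$$
(T_{x,y}F)(t)=F(S(t)x)-F(S(t)y).
$$
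We must show that the union of the kernels of $T_{x,y}$ over all $x\ne y$ is shy. By a), \eqref{2.lip} and the invariance of $\cA$, these operators are bounded and
$$
\|T_{x,y}-T_{x',y'}\|\le C_Ve^K\big(\|x-x'\|_H+\|y-y'\|_H\big).
$$
So $\cT=\{T_{x,y}:\ x,y\in\cA\}$ is compact and $\dim_B\cT\le2d<k$.

Let $x\ne y$, and suppose that one of these points, say $x$, is not an equilibrium. Choose $\sigma\in(0,1]$ so small that the arcs $\{S(t)x:\ 0\le t\le\sigma\}$ and $\{S(t)y:\ 0\le t\le\sigma\}$ are disjoint. The first arc is not a single point, since otherwise the semigroup identity would give $x\in\cR$. Being connected, it is infinite. Take $t_1,\dots,t_k\in[0,\sigma]$ for which the points $S(t_i)x$ are distinct. By b), there are $G_1,\dots,G_k\in V$ with
$$
G_j(S(t_i)x)=\delta_{ij},\qquad G_j(S(t_i)y)=0,\qquad i,j=1,\dots,k.
$$
Then $(T_{x,y}G_j)(t_i)=\delta_{ij}$, so $\rank T_{x,y}\ge k$. By Lemma \ref{Lem.ker}, the union of the kernels over all such pairs is shy.

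There remain at most countably many pairs of distinct equilibria. For each of them, $\ker T_{x,y}=\{F:\ F(x)=F(y)\}$ is a closed subspace, which is proper by b) and hence shy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.main}]
We have $d<\infty$ by Proposition \ref{Prop.dim}. Fix an integer $k>2d$. In view of Proposition \ref{Prop.det} and Theorem \ref{Th.V}, it remains to choose $V$.

1) The space $V=\Lip(H)$ satisfies a) by definition, and b) because it contains the bumps $u\mapsto\max\{0,1-\|u-z\|_H/\rho\}$ for all $z\in H$ and $\rho>0$.

2) For $z\in\cA-\cA$, consider the operator $\pi\mapsto\pi z$ from $\cL(H,\R^k)$ to $\R^k$. These operators form a Lipschitz image of $\cA\times\cA$, and they have rank $k$ when $z\ne0$. Lemma \ref{Lem.ker} thus yields $\pi\in\cL(H,\R^k)$ which is injective on $\cA$. (This recovers Ma\~n\'e's theorem \cite{Man}.) Let
$$
V=\{p\circ\pi:\ \deg p\le2k-1\},
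$$
with any norm. Condition a) holds because $V$ is finite-dimensional and its elements are Lipschitz on bounded sets. Condition b) is Lagrange interpolation: for distinct $\xi_1,\dots,\xi_m\in\R^k$ with $m\le2k$, the polynomial
$$
\xi\mapsto\prod_{j\ne i}\frac{(\xi-\xi_j,\xi_i-\xi_j)}{|\xi_i-\xi_j|^2}
$$
has degree $m-1$, equals $1$ at $\xi_i$ and vanishes at the other points. So Lebesgue almost every element of $V$ is distinguishing. Since $p\mapsto p\circ\pi$ is a linear map onto $V$, this holds for $p\circ\pi$ with almost every $p$.
\end{proof}

\begin{remark}\label{Rem.gen}
The equation enters only through Proposition \ref{Prop.dim}. Hence Theorem \ref{Th.main} holds for any semigroup as in Section \ref{s1} for which $\cR$ is at most countable, $\dim_B\cA<\infty$, and the maps $S(t)$, $0\le t\le1$, are uniformly Lipschitz on $\cA$. The interval $[0,1]$ may be replaced by $[0,\tau]$ with any $\tau>0$. On the other hand, we do not reprove the embedding by finitely many equally spaced delays, which is used in \cite[Corollary 1.2]{KKZ} to derive a scalar delay equation. That is a separate statement, and it is the one for which short periodic orbits matter.
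\end{remark}

\section{Examples}\label{s4}
Both examples use the same equation, a dissipative version of the system of identical oscillators in \cite[Example 5.2]{KKZ}. Let $\lambda_1=\dots=\lambda_{2n}=1$, identify $P_{2n}H$ with $\C^n$, and write $z=P_{2n}u$. Take a smooth function $\chi$ which equals $1$ on $[0,2]$ and $0$ on $[3,\infty)$, with values in $[0,1]$, and put
$$
f(u)=(1+i)\chi(|z|)z,\qquad g=0.
$$
Then \eqref{2.f} holds with $\alpha=0$. The component $Q_{2n}u$ decays exponentially, and $\dot z=(\chi(|z|)-1+i\chi(|z|))z$. The coefficient of $z$ never vanishes, so $\cR=\{0\}$. The attractor lies in $\C^n$ and contains the ball $D=\{|z|\le2\}$, on which $S(t)z=e^{it}z$. In particular, $d=2n$. Two trajectories in $D$ stay at a constant distance from each other. Therefore, if $F$ is asymptotically determining, then
\begin{equation}\label{4.inj}
\text{the map }\ z\mapsto\big(F(e^{it}z)\big)_{t\ge0}\ \text{ is injective on }D.
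\end{equation}

We first show that the degree in Theorem \ref{Th.main} has the right order.

\begin{example}\label{Ex.deg}
Let $F$ be an asymptotically determining polynomial of degree $m$. Then $F(e^{it}z)$ is a real trigonometric polynomial in $t$ of degree at most $m$. By \eqref{4.inj}, its coefficients define a continuous injection of $D\subset\R^{2n}$ into $\R^{2m+1}$. Invariance of domain gives $2m+1\ge2n$, that is, $m\ge d/2$.
\end{example}

The second example explains the choice of the space in Theorem \ref{Th.main}. It uses a familiar way of producing non-shy sets; compare the results of Dougherty \cite{Dou} on non-injective continuous functions.

\begin{example}\label{Ex.cont}
Let $V=C_b(H)$ be the space of bounded continuous functionals with the supremum norm, and let $\mathcal K\subset V$ be nonempty and compact. The restrictions to $D$ of the elements of $\mathcal K$ form a compact subset of $C(D)$. Like any nonempty compact metric space, it is the image of a Cantor set $\Sigma\subset[1,2]$ under a continuous map $r\mapsto G_r$. The function
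$$
F_0(z)=-G_{|z|}(z)
$$
is continuous on the compact set $\{z\in D:\ |z|\in\Sigma\}$, and we extend it to an element of $V$ by the Tietze theorem. For every $G\in\mathcal K$, the functional $F_0+G$ vanishes on a sphere $\{|z|=r\}$ with $r\in\Sigma$, and so violates \eqref{4.inj}.

Thus the functionals which are not asymptotically determining contain a translate of every compact set, in particular of the support of any measure allowed in Definition \ref{Def.prev}. They do not form a shy set. Since only restrictions to $D$ were used, the same is true in the space of all continuous functionals with uniform convergence on compact or on bounded sets.
\end{example}

\begin{remark}\label{Rem.Baire}
Under the assumptions of Theorem \ref{Th.main}, the distinguishing functionals still form a dense $G_\delta$ subset of $C_b(H)$. Indeed, by compactness, the condition that $T_{x,y}F\ne0$ whenever $x,y\in\cA$ and $\|x-y\|_H\ge1/j$ is open for each $j$. Density follows from Theorem \ref{Th.V} with $V=\Lip(H)$ and the Tietze theorem, since Lipschitz functions are dense in $C(\cA)$ and being distinguishing depends only on $F|_{\cA}$.
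\end{remark}

\section{An open problem}\label{s5}
Theorem \ref{Th.main} with $k=\lfloor2d\rfloor+1$ gives a determining polynomial of degree at most $4d+1$, while Example \ref{Ex.deg} shows that degree $d/2$ may be necessary. We do not know the best constant.

\begin{problem}
Find the infimum of those $c$ for which every equation \eqref{0.eq} satisfying the assumptions of Theorem \ref{Th.main} has an asymptotically determining polynomial of degree at most $cd+O(1)$.
\end{problem}

\end{document}
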